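\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\title{The generalized Tur\'an number for $C_\ell$ in $C_r$-free graphs of given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $\ell$-cycles can an $n$-vertex graph contain if it has girth at least $g$ and no cycle of length $r$? Gerbner, Gy\H{o}ri, Methuku and Vizer found the order of magnitude when $g$ and $r$ are even and $g/2$ divides $\ell$, and left a wide gap when $\ell=g$ is odd. We treat all $3\le g\le\ell$ and all sufficiently large $r$, assuming that $\ell$ is odd or $r$ is even; otherwise forbidding $C_r$ has no effect on the order. With $h=\lceil g/2\rceil$, put
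\[
 \theta=\max\Bigl(\Bigl\{\Bigl\lfloor\frac{\ell}{h}\Bigr\rfloor\Bigr\}\cup
 \Bigl\{\frac{\ell}{t\lceil h/t\rceil}:\ t\mid\ell,\ \gcd(\ell,2t)\nmid r\Bigr\}\Bigr).
\]
If $\theta=1$, the maximum is $n^{1+\Theta(1/r)}$. If $\theta>1$, it is $O(n^\theta)$. The latter bound is sharp whenever $g\le16$ or $\theta=\lfloor\ell/h\rfloor$, and it is sharp in all cases under a strong form of the girth conjecture. The proof uses the codegrees of arbitrary parts of a cycle, where Chen and Deng use those of pairs of vertices.
\end{abstract}

\noindent\textbf{Keywords.} generalized Tur\'an number; girth; codegree; subdivision; entropy.

\noindent\textbf{2020 Mathematics Subject Classification.} 05C35, 05C38.

\section{Introduction}

For a graph $F$ and a family $\mathcal H$ of graphs, $\ex(n,F,\mathcal H)$ is the largest number of copies of $F$ in an $n$-vertex graph with no subgraph in $\mathcal H$. The choice $F=K_2$ gives the classical Tur\'an problem. There, Bondy and Simonovits~\cite{BS} showed that forbidding $C_{2k}$ leaves $O(n^{1+1/k})$ edges. Erd\H{o}s's girth conjecture predicts that this order is attained even when all shorter cycles are forbidden too, and generalized polygons confirm it for $k\in\{2,3,5\}$.

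The systematic study of general $F$ began with Alon and Shikhelman~\cite{AS}; see~\cite{GP} for a survey. Counting one cycle while forbidding a single other cycle is by now well understood. For $\ell\ge4$, the order of magnitude of $\ex(n,C_\ell,C_r)$ was found by Gishboliner and Shapira~\cite{GS}, and independently for even lengths by Gerbner, Gy\H{o}ri, Methuku and Vizer~\cite{GGMV}. Chen and Deng~\cite{CD} computed $\ex(n,C_6,C_8)$ exactly for large $n$. For every shorter even cycle in a $C_{2k}$-free graph, Liu and Wu~\cite{LW2} then obtained the asymptotics and Han and Chen~\cite{HC} the exact value.

When several cycles are forbidden, even the exponent is usually unknown. This problem was taken up in~\cite{GGMV}, where the central case is a girth condition together with one further cycle. Write
\[
 \ex_{g,r}(n,C_\ell):=\ex\bigl(n,C_\ell,\{C_3,\dots,C_{g-1},C_r\}\bigr).
\]
It is shown in~\cite{GGMV} that $\ex_{2h,r}(n,C_{mh})=\Theta(n^m)$ for $m\ge2$ and even $r>2h$ with $r\ne mh$. For odd $\ell\ge5$ and $r>\ell$, the same paper proves that $\ex_{\ell,r}(n,C_\ell)=\Omega(n^{1+1/(r+1)})$. Its upper bounds are $O(n^{2\ell/(\ell+1)})$ for even $r$ and $O(n^2)$ for odd $r$, and its authors conjectured that the second can be made subquadratic. Liu and Wu~\cite{LW1} recently confirmed this by proving
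\[
 \ex_{\ell,r}(n,C_\ell)=O\bigl(n^{2-8/((\ell^2-1)(r-\ell))}\bigr)\qquad\text{for odd }r>\ell .
\]
As $r$ grows, the exponent in the known lower bound tends to $1$, while those in the upper bounds stay at least $5/3$.

We address this problem for every $\ell$ and $g$ when $r$ is large. If $\ell$ is even and $r$ is odd, passing to a bipartite subgraph shows that forbidding $C_r$ changes the maximum only by a constant factor. One is then left with the pure girth problem studied by Solymosi and Wong~\cite{SW}, so we exclude this case. Put $h=\lceil g/2\rceil$ and
\begin{equation}\label{eq:theta}
 \theta:=\max\Bigl(\Bigl\{\Bigl\lfloor\frac{\ell}{h}\Bigr\rfloor\Bigr\}\cup
 \Bigl\{\frac{\ell}{t\lceil h/t\rceil}:\ t\mid\ell,\ \gcd(\ell,2t)\nmid r\Bigr\}\Bigr).
\end{equation}
Call $k\ge1$ \emph{admissible} if there are $N$-vertex graphs of girth $2k+1$ with $\Omega(N^{2+1/k})$ copies of $C_{2k+1}$. Complete graphs show that $1$ is admissible. By~\cite{GGMV}, $k\ge2$ is admissible if the strong form of the girth conjecture stated there holds for $k$. This is the case for $k\in\{2,3,5\}$, by the polarity graphs of~\cite{LUW}.

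\begin{theorem}\label{thm:main}
Let $3\le g\le\ell$. There are constants $r_0$ and $\kappa$, depending only on $\ell$, such that the following holds for every $r\ge r_0$, provided that $\ell$ is odd or $r$ is even.
\begin{enumerate}
\item[(i)] If $\theta>1$, then $\ex_{g,r}(n,C_\ell)=O(n^\theta)$. Moreover, $\ex_{g,r}(n,C_\ell)=\Theta(n^\theta)$ if $\theta=\lfloor\ell/h\rfloor$, or if the maximum in \eqref{eq:theta} is attained at some $t$ for which $\lceil h/t\rceil-1$ is admissible.
\item[(ii)] If $\theta=1$, then $\ex_{g,r}(n,C_\ell)$ is $\Omega(n^{1+1/r})$ and $O(n^{1+\kappa/r})$.
\end{enumerate}
\end{theorem}

All the upper bounds are unconditional. So is the matching lower bound in (i) whenever $g\le16$, or $\ell$ is prime, or $\ell\mid r$. We do not determine the exponent for small $r$ or the best constant in (ii). For $g=\ell$ odd we have $t\lceil h/t\rceil=(\ell+t)/2$, and the theorem takes the following form.

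\begin{corollary}
Let $\ell$ be odd and let $r$ be sufficiently large. If every proper divisor of $\ell$ divides $r$, then $\ex_{\ell,r}(n,C_\ell)=n^{1+\Theta(1/r)}$. Otherwise let $t$ be the least divisor of $\ell$ that does not divide $r$. Then $\ex_{\ell,r}(n,C_\ell)=O(n^{2\ell/(\ell+t)})$, and this is sharp if $\ell/t\in\{3,5,7,11\}$.
\end{corollary}

For large $r$ this improves the upper bounds of both~\cite{GGMV} and~\cite{LW1}. It also shows that the exponent need not converge as $r\to\infty$. For instance, $\ex_{9,r}(n,C_9)$ is $n^{1+\Theta(1/r)}$ when $3\mid r$ and $\Theta(n^{3/2})$ when $3\nmid r$.

The first term in \eqref{eq:theta} comes from the theta-graph construction of~\cite{GGMV}. Choose $\lfloor\ell/h\rfloor$ edge-disjoint paths of length $h$ on an $\ell$-cycle, and replace each by $\Theta(n)$ internally disjoint paths of length $h$ with the same ends. Every cycle of the resulting graph has length $2h$ or $\ell$, so
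\begin{equation}\label{eq:lower}
 \ex_{g,r}(n,C_\ell)=\Omega\bigl(n^{\lfloor\ell/h\rfloor}\bigr).
\end{equation}
The other terms come from subdividing a dense graph so that all cycle lengths are multiples of $\gcd(\ell,2t)$.

Our method has a parallel in the codegree decomposition of Chen and Deng~\cite{CD}. They sort $6$-cycles according to which pairs of their vertices have large codegree. Such fat pairs can be expanded greedily into disjoint paths, so the forbidden cycle restricts how they are arranged. We sort $\ell$-cycles by the codegrees of all their parts, in the spirit of F\"uredi's delta-system method~\cite{Fu}. Our fat arcs resemble their fat pairs, and greedy expansion produces $C_r$ unless the ends of these arcs all lie in one residue class modulo a suitable $t$.

Section~2 sets up the decomposition and proves the upper bound for $\ell\ge2h$. Section~3 handles the remaining case $\ell=2h-1$, where we also use a counting argument of Janzer~\cite{Ja}. Section~4 gives the constructions and assembles the proof of Theorem~\ref{thm:main}.

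\section{The codegree decomposition}

In Sections~2 and~3, $G$ denotes a $C_r$-free graph of girth at least $g$ on $n$ vertices. We assume that $\ell$ is odd or $r$ is even, that $r$ is large in terms of $\ell$, and that $n$ is large in terms of $r$. Implicit constants may depend on $\ell$ and $r$. Write
\[
 \ell=mh+s,\qquad 0\le s\le h-1 .
\]
Since $2h-2<g$, we have the following uniqueness property.
\begin{equation}\label{eq:unique}
 \text{For $j\le h-1$, any two vertices are joined by at most one path of length $j$.}
\end{equation}
Besides standard facts about the Shannon entropy $H$, the upper bounds use one external result.

\begin{theorem}[\cite{BS}]\label{thm:BS}
For fixed $k\ge2$, a $C_{2k}$-free graph on $n$ vertices has $O(n^{1+1/k})$ edges.
\end{theorem}

Partition $V(G)$ at random into layers $V_p$, $p\in\Z_\ell$. For some partition, a positive proportion of the $\ell$-cycles have the form $W=(W_p)_{p\in\Z_\ell}$, where $W_p\in V_p$ and $W_pW_{p+1}\in E(G)$. Let $\F_0$ be the family of these cycles, which we may assume is nonempty. The indices $p$ are called \emph{positions}, and integers and integer intervals are read as positions modulo $\ell$. A \emph{link} is a pair $\{p,p+1\}$ of positions. The intervals $[p,q]$ and $(p,q)$ both have \emph{length} $q-p$.

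For $S\subseteq\Z_\ell$, the \emph{$S$-part} of $W$ is $W_S=(W_p)_{p\in S}$. Its \emph{codegree} $d(W,S)$ is the number of members of $\F_0$ with the same $S$-part. Let $D$ be a constant. The \emph{type} of $W$ records, for every $S$ and $p$, whether
\begin{equation}\label{eq:bind}
 d(W,S\cup\{p\})\ge d(W,S)/D .
\end{equation}
Section~3 adds some further data to the type. In either case the number of types is at most some $\tau=\tau(\ell,r)$ that does not depend on $D$ or $n$. Put $\eta=1/(2^{\ell+1}\tau)$, and take $D$ sufficiently large in terms of $\ell$, $r$ and $\eta$.

\begin{lemma}\label{lem:decomp}
There is a family $\F\subseteq\F_0$ of cycles of one type, with $|\F|\ge|\F_0|/(2\tau)$, such that for all $W\in\F$ and all $S$, at least $\eta\,d(W,S)$ members of $\F$ have $S$-part $W_S$.
\end{lemma}

\begin{proof}
Begin with the cycles of the most common type. Whenever the number of remaining cycles with a given part is positive but less than $\eta$ times its codegree, delete these cycles. Each part is treated at most once, and for fixed $S$ the codegrees of the $S$-parts sum to $|\F_0|$. So at most $2^\ell\eta|\F_0|=|\F_0|/(2\tau)$ cycles are deleted.
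\end{proof}

It suffices to bound $|\F|$. From now on, \emph{members} and \emph{parts} refer to $\F$, and $X$ is a uniformly random member. We say that $S$ \emph{binds} $p$ if \eqref{eq:bind} holds for the members. The definition and Lemma~\ref{lem:decomp} give two properties.
\begin{enumerate}
\item[(B1)] If $S$ binds $p$, then each $S$-part extends to at most $D$ different $(S\cup\{p\})$-parts.
\item[(B2)] If $S$ does not bind $p$, then $\Pr(X_p=z\mid X_S)\le1/(\eta D)$ for every vertex $z$.
\end{enumerate}

Call $O\subseteq\Z_\ell$ \emph{open} if, for every member $W$ and every set $Z$ of at most $2r$ vertices, some member $W'$ agrees with $W$ outside $O$ and satisfies $W'_p\notin Z$ for all $p\in O$. We call the passage from $W$ to $W'$ \emph{resampling $O$ while avoiding $Z$}. Resampling two sets in turn shows that a union of open sets is open.

Let $\cl(S)$ be the complement of the largest open set disjoint from $S$. An open set misses $S$ exactly when it misses $\cl(S)$, so $\cl$ is a closure operator. We say that $S$ \emph{spans} if $\cl(S)=\Z_\ell$. The \emph{components} of a proper open set $O$ are the nonempty intervals $(p,p')\subseteq O$ with $p,p'\notin O$, and $p,p'$ are the \emph{ends} of the component.

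\begin{lemma}\label{lem:basic}
Every component of a proper open set has length at least $h$. For every $S$, we have $H(X_{\cl(S)}\mid X_S)=O(1)$.
\end{lemma}

\begin{proof}
Resampling gives two different paths between the vertices at the ends of a component, so the first claim follows from \eqref{eq:unique}.

For the second, repeatedly add to $S$ a new position that the current set binds. Let $S^*$ be the final set. By (B1), $H(X_{S^*}\mid X_S)\le\ell\log D$. By (B2) and $2r<\eta D$, the complement of $S^*$ is open. Hence $\cl(S)\subseteq S^*$.
\end{proof}

\subsection{Fat arcs}

For the remainder of Section~2 we assume $m\ge2$. The first step shows that a link carries no more information than one of its positions, once something else is known.

\begin{lemma}\label{lem:unit}
If $S\ne\varnothing$, then $\cl(S\cup\{p,p+1\})$ equals $\cl(S\cup\{p\})$ or $\cl(S\cup\{p+1\})$. Consequently, for $j\ge2$, the closure of a union of $j$ links is the closure of at most $j$ positions.
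\end{lemma}

\begin{proof}
Suppose that the first assertion fails, and take $z\in S$. There are open sets $O,O'$ missing $z$ such that $O\cap\{p,p+1\}=\{p\}$ and $O'\cap\{p,p+1\}=\{p+1\}$. Choose representatives with $z<p<p+1<z+\ell$.

Starting from a member $W^0$, resample $O,O',O,O',\dots$ to obtain $W^1,W^2,\dots$. At each step avoid $W^0$ and all vertices already chosen at positions $p$ and $p+1$. Then
\[
 W^0_{p+1},\ W^1_p,\ W^2_{p+1},\ W^3_p,\ \dots
\]
is a path, and all the $W^i$ agree at $z$. Follow $W^0$ from $z$ to $p+1$, this path to $W^{2j}_{p+1}$, and $W^{2j}$ forward to $z+\ell$. The result is a cycle of length $\ell+2j$. This gives $C_r$ if $r\equiv\ell\pmod2$.

Otherwise $r$ is even. Let $z'$ be the largest integer below $p$ that is not in $O\cup O'$, so $z'\ge z$. For $j\ge1$, the members $W^0$ and $W^{2j+1}$ agree at $z'$ and differ throughout $(z',p]$. Follow $W^0$ from $z'$ to $p+1$, the path above to $W^{2j+1}_p$, and $W^{2j+1}$ backward to $z'$. This cycle has length $2(p-z')+2j+2$, which equals $r$ for a suitable $j$.

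Both cases are impossible. For the last assertion, replace the links by single positions one at a time.
\end{proof}

If some $m$ links span, then Lemmas~\ref{lem:basic} and~\ref{lem:unit} give $|\F|=O(n^m)$. Until Lemma~\ref{lem:long} we therefore assume that
\begin{equation}\label{eq:nospan}
 \text{no union of at most $m$ links spans.}
\end{equation}

A \emph{fat arc} is an integer interval $[a,b]$ of length less than $\ell$ whose interior is nonempty and open. In every member, the vertices at its ends are joined by many internally disjoint paths of length $b-a$. They play the role of the fat pairs in~\cite{CD}.

\begin{lemma}\label{lem:fat}
We have $s\ge1$, and every interval of length $h+s-1$ contains a fat arc.
\end{lemma}

\begin{proof}
Given $[x,x+h+s-1]$, consider the $m$ links $\{x+h+s-1+ih,\ x+h+s+ih\}$ with $0\le i<m$. They leave $m-1$ gaps of length $h-1$, and the given interval. By \eqref{eq:nospan}, some nonempty open set misses all these links. Its components have length at least $h$, so they lie in the given interval, and $s\ge1$. Since $h+s-1<2h$, there is only one component.
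\end{proof}

List the inclusion-minimal fat arcs as $[a_i,b_i]$, $i\in\Z$, so that both $(a_i)$ and $(b_i)$ are strictly increasing. The list is invariant under translation by $\ell$. We call the points $a_i$ and $b_i$ \emph{anchors}. Lemma~\ref{lem:basic}, and Lemma~\ref{lem:fat} applied to $[a_i+1,a_i+h+s]$, give
\begin{equation}\label{eq:arcs}
 b_i-a_i\ge h,\qquad b_{i+1}-a_i\le h+s .
\end{equation}
It follows that
\begin{equation}\label{eq:gaps}
 a_{i+1}-a_i\le s,\qquad b_{i+1}-b_i\le s,\qquad a_{i+1}<b_i .
\end{equation}
In particular, $(a_i,b_j)$ is open whenever $i\le j$.

A \emph{port} is an inclusion-minimal set among the closures of single links.

\begin{lemma}\label{lem:ports}
The closure of a link is an interval of length at most $s$. Every interval of length at least $2s-1$ contains a port. Distinct ports have no common link, and no port has an anchor in its interior.
\end{lemma}

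\begin{proof}
Let $e=\{x,x+1\}$. Take the least $i$ with $a_i\ge x+1$ and the greatest $j$ with $b_j\le x+\ell$. Then $i\le j$ by Lemma~\ref{lem:fat}, and \eqref{eq:gaps} gives $a_i\le x+s$ and $b_j\ge x+\ell-s+1$. One component of the complement of $\cl(e)$ contains $(a_i,b_j)$, and there is no room for a second. So $\cl(e)$ is an interval inside $[x-s+1,x+s]$. As $\cl(e)$ contains a port, this proves the second assertion.

If $\cl(e)$ had length at least $s+1$, then $m-1$ further links could be placed so that all remaining gaps have length at most $h-1$. This contradicts \eqref{eq:nospan}.

By minimality, a port equals the closure of each of its links. So distinct ports share no link. Finally, the closure of $\{b_i,b_i+1\}$ misses the open set $(a_i,b_i)$, so no port contains both $b_i-1$ and this link. The same argument applies to $a_i$.
\end{proof}

\subsection{Switches and their period}

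Let $e=\{x,x+1\}$ be a link. A \emph{switch} for $e$ is a pair $p<q$ in $[x+1,x+\ell]$, at least one of which is an anchor, for which there are open sets $O,O'$ disjoint from $e$ with
\[
 [p,q)\subseteq O,\quad q\notin O,\qquad (p,q]\subseteq O',\quad p\notin O' .
\]
Its \emph{length} is $q-p$. A switch will allow a path to run back and forth between positions $p$ and $q$ while the $e$-part stays fixed.

By \eqref{eq:arcs}, $b_{i+1}-a_{i-1}\le h+2s<\ell$. Hence, for the link $\{a_{i-1}-1,a_{i-1}\}$, there are the following two switches:
\begin{itemize}
\item the pair $a_{i+1}<b_i$, with $O=(a_i,b_i)$ and $O'=(a_{i+1},b_{i+1})$;
\item the pair $a_i<b_i$, with $O=(a_{i-1},b_i)$ and $O'=(a_i,b_{i+1})$.
\end{itemize}
Let $t$ be the greatest common divisor of the lengths of all switches, for all links. Then $a_i\equiv b_i\equiv a_{i+1}\pmod t$ for every $i$, and so $t\mid\ell$. After shifting the positions, all anchors are multiples of $t$.

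\begin{lemma}\label{lem:align}
Let $O$ be an open set disjoint from $\{x,x+1\}$ and $\{x',x'+1\}$, where $s\le x'-x\le\ell-s$. Then the ends of all components of $O$ are multiples of $t$.
\end{lemma}

\begin{proof}
By reflection, it is enough to treat the left end $p$ of a component $(p,p')$. The intervals $[x+1,x+s]$ and $[x'+1,x'+s]$ are disjoint modulo $\ell$. Interchanging the two links if necessary, we may thus assume that $x+s<p<p'\le x+\ell$.

Take the least $i$ with $a_i\ge x+1$. Then $a_i\le x+s<p$, and
\[
 b_i\le a_{i-1}+h+s\le x+h+s<p+h\le p' .
\]
Take the greatest $j$ with $b_j<p'$. Then $j\ge i$ and $b_j\ge p'-s>p$. The open sets $(a_i,b_j)$ and $O$ now show that $p<b_j$ is a switch for $\{x,x+1\}$. Hence $t\mid p$.
\end{proof}

We next use the switches to build long cycles. A cycle of $G$ \emph{carries} an interval $K$ if it contains the $K$-part of some member as a subpath.

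\begin{lemma}\label{lem:ear}
Let $K=\cl(e)$ and $K'=\cl(e')$ be closures of links, and suppose that they have no common link. Let $k$ be the length of $K$, and let $Q$ be a cycle of length $c$ that carries $K$. Then each of the following numbers, provided that it is at most $r$, is the length of a cycle that carries $K'$:
\begin{enumerate}
\item[(i)] $c+\ell-2k$;
\item[(ii)] $c+\ell-2k+2j(q-p)$ for $j\ge0$, if $K'$ is a port and $p<q$ is a switch for $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=[y,y']$, so that $K'\subseteq[y',y+\ell]$. Take a member whose $K$-part lies on $Q$, and resample $(y',y+\ell)$ while avoiding $Q$. Call the result $W^0$. Replacing the $K$-part in $Q$ by the rest of $W^0$ proves (i).

For (ii), the sets $O,O'$ of the switch are disjoint from $K$, so $y'<p<q<y+\ell$. Follow $W^0$ from $y'$ to $q$. Resample $O$ and follow the new member back to $p$. Then resample $O'$ and follow the new member forward to $q$. Perform this pair of moves $j$ times, always avoiding $Q$ and the path built so far. Finally, follow the last member from $q$ to $y+\ell$. The vertices in this last stretch avoid $Q$ and lie in layers that the path has not yet used. We obtain a path that can replace the $K$-part in $Q$, and the new cycle has the stated length.

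This cycle carries both $[y',q]$ and $[p,y+\ell]$. One of $p,q$ is an anchor, so by Lemma~\ref{lem:ports} the port $K'$ lies in one of these two intervals.
\end{proof}

\begin{lemma}\label{lem:period}
We have $\gcd(\ell,2t)\nmid r$.
\end{lemma}

\begin{proof}
Suppose otherwise. Since $t\mid\ell$, we have $r\equiv\ell$ or $r\equiv0\pmod{2t}$.

We first find a cycle of length $c_0<2\ell$, with $c_0\equiv r\pmod{2t}$, that carries a port $M$. If $r\equiv\ell$, take any member. If $r\equiv0$, take the greatest $j$ with $b_j<a_0+\ell$. Resampling $(a_0,b_j)$ gives two internally disjoint paths with the same ends, which form a cycle of length $2(b_j-a_0)\equiv0\pmod{2t}$. As $b_j-a_0\ge\ell-s\ge2s-1$, this cycle carries a port.

Consider a switch of length $\sigma$ for a link $e$, and put $K=\cl(e)$. The interval complementary to $K$ has length at least $\ell-s$, so it contains a port $M'$. Apply Lemma~\ref{lem:ear} along the sequence
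\[
 M\to M'\to K\to M'\to M .
\]
We omit the first and last steps if $M=M'$, and we use (ii) for the step $K\to M'$. This tour turns a cycle carrying $M$ into another one. It increases the length by $c_\sigma+2j\sigma$, where $0<c_\sigma\le4\ell$ is fixed and $j\ge0$ is ours to choose.

For each length $\sigma$ that occurs, fix one switch and perform its tour $2t$ times. The final length is
\[
 c_0+2t\sum_\sigma c_\sigma+2\sum_\sigma j_\sigma\sigma ,
\]
with arbitrary integers $j_\sigma\ge0$. The numbers $\sigma$ are less than $\ell$ and have greatest common divisor $t$. So every multiple of $t$ above a bound depending only on $\ell$ has the form $\sum j_\sigma\sigma$. We can therefore make the final length equal to $r$. All intermediate cycles are shorter, so Lemma~\ref{lem:ear} applies throughout. This is a contradiction.
\end{proof}

\subsection{The count}

\begin{lemma}\label{lem:long}
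If $m\ge2$, then $|\F|=O(n^\theta)$.
\end{lemma}

\begin{proof}
We may assume \eqref{eq:nospan}, since otherwise $|\F|=O(n^m)$. Put $L=\ell/t$ and $u=\lceil h/t\rceil$. By Lemma~\ref{lem:period}, it is enough to prove $|\F|=O(n^{L/u})$.

The length $b_0-a_0$ is a multiple of $t$ between $h$ and $h+s$, so $s<ut\le h+s\le\ell-s$. Lemma~\ref{lem:align} therefore applies to the links $e_j$ and $e_{j+u}$, where $e_j=\{jt,jt+1\}$. Each component of an open set missing both links has ends in $t\Z$ and length at least $ut$. It cannot lie between $e_j$ and $e_{j+u}$, so it lies in $[(j+u+1)t,\ jt+\ell]$. Hence
\begin{equation}\label{eq:twolinks}
 [jt,(j+u+1)t]\subseteq\cl(e_j\cup e_{j+u}).
\end{equation}
Such a component exists by \eqref{eq:nospan}, and so $L\ge2u+1$.

Let $T_j=X_{[jt,(j+1)t]}$. For $1\le k\le L$, define
\[
 \psi(k)=\frac1L\sum_{j\in\Z_L}H(T_j,\dots,T_{j+k-1}).
\]
By submodularity of entropy, $\psi$ is concave. By Lemma~\ref{lem:unit}, the right side of \eqref{eq:twolinks} is the closure of two positions. It is also the closure of $e_j$ together with one position. Lemma~\ref{lem:basic} now yields
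\[
 \psi(u+1)\le2\log n+O(1),\qquad \psi(u+1)-\psi(1)\le\log n+O(1).
\]
By concavity, each increment of $\psi$ after $u+1$ is at most $(\log n)/u+O(1)$. Since $(u-1)t<h$, any $L-u+1$ consecutive variables $T_j$ determine $X$, by \eqref{eq:unique}. Therefore
\[
 \log|\F|=\psi(L-u+1)\le\Bigl(2+\frac{L-2u}{u}\Bigr)\log n+O(1)=\frac Lu\log n+O(1).\qedhere
\]
\end{proof}

\section{Odd cycles of girth length}

It remains to consider $m=1$, that is, $\ell=g=2h-1$. Here we close up long cycles by counting. The following lemma is a form of Janzer's Cauchy--Schwarz argument~\cite{Ja}, with degree weights as in Kim, Lee, Liu and Tran~\cite{KLLT}.

\begin{lemma}\label{lem:close}
Fix $k\ge2$, $M\ge2$ and $c>0$. Suppose that each outcome $\omega$ of a finite probability space determines a set $V(\omega)\subseteq V(G)$ of size at most $M$ and two ends $a(\omega),b(\omega)\in V(\omega)$. Let $\mathcal G$ be an event of probability at least $c$ on which $a\ne b$. Suppose that, for all distinct vertices $x,z$,
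\[
 \Pr(z\in V(\omega)\mid a=x)\le\delta,\qquad \Pr(z\in V(\omega)\mid b=x)\le\delta
\]
whenever these are defined, where $\delta=o(n^{-1/k})$. Then, for large $n$, there are $\omega_i\in\mathcal G$ and vertices $x_i$, $i\in\Z_{2k}$, such that $\omega_i$ has ends $x_{i-1}$ and $x_i$, we have $V(\omega_i)\cap V(\omega_{i+1})=\{x_i\}$, and all other pairs of the sets $V(\omega_i)$ are disjoint.
\end{lemma}

\begin{proof}
Form a bipartite multigraph whose two sides are disjoint copies of the ranges of $a$ and $b$, and whose edges are the outcomes in $\mathcal G$. For a vertex $x$ of it, let $\pi(x)$ be the probability that the corresponding end equals $x$. For an edge $\omega$ at $x$, put $p(\omega\mid x)=\Pr(\omega)/\pi(x)$. Give an edge $\omega$ with ends $x,y$ the weight $\sqrt{p(\omega\mid x)p(\omega\mid y)}$, and let $A$ be the weighted adjacency matrix.

Testing $A$ on the vector $\sqrt\pi$ shows that it has an eigenvalue at least $c$. Put $\Phi_j=\tr A^{2j}$. Then $\Phi_k\ge c^{2k}$, and H\"older's inequality gives
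\[
 \Phi_{k-1}\le(2n)^{1/k}\Phi_k^{1-1/k}\le(2n)^{1/k}c^{-2}\Phi_k .
\]

The number $\Phi_k$ is the total weight of the closed walks $x_0,\omega_1,x_1,\dots,\omega_{2k},x_{2k}=x_0$. Call such a walk \emph{bad at $i$} if $V(\omega_i)\setminus\{x_i\}$ meets $V(\omega_{i+1})\cup\dots\cup V(\omega_{i+k})$. A walk that is bad at no $i$ has the required properties. Indeed, $V(\omega_i)\cap V(\omega_{i+d})\subseteq\{x_i\}$ for $1\le d\le k$, and if $x_i\in V(\omega_{i+d})$ with $d\ge2$, then the walk is bad at $i+1$.

For an edge $\omega$ directed from $x_0$ to $x_1$, let $R(\omega,y)$ be the total weight of the $k$-step walks from $x_1$ to $y$ whose sets meet $V(\omega)\setminus\{x_1\}$. For fixed $x_1$ and $y$, we have
\[
 R(\omega,y)\le A^k(x_1,y),\qquad \sum_\omega p(\omega\mid x_1)R(\omega,y)\le kM\delta\,A^k(x_1,y).
\]
Summing over directed edges $\omega$ and vertices $y$, the Cauchy--Schwarz inequality bounds the weight of the walks that are bad at $1$ by
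\[
 \Bigl(\sum_{\omega,y}p(\omega\mid x_1)R(\omega,y)^2\Bigr)^{1/2}
 \Bigl(\sum_{\omega,y}p(\omega\mid x_0)A^{k-1}(y,x_0)^2\Bigr)^{1/2}
 \le(kM\delta\,\Phi_k\Phi_{k-1})^{1/2}=o(\Phi_k).
\]
The same holds for each of the $2k$ values of $i$, so some walk is bad at none.
\end{proof}

We also need a route through the layers whose length has suitable divisors.

\begin{lemma}\label{lem:route}
There is a constant $\Lambda=\Lambda(\ell)$ with the following property. Let $F,B\subseteq\Z$ be nonempty and invariant under translation by $\ell$. Let $t$ be the greatest common divisor of the differences of elements of $F\cup B$, and let $p\in F$ and $p'\in B$. Then there is a walk $p=p_0,p_1,\dots,p_\lambda\equiv p'\pmod\ell$ on $\Z$, with steps $\pm1$, such that:
\begin{enumerate}
\item[(i)] $7\ell\le\lambda\le\Lambda$, and $\lambda/t$ is a power of $2$;
\item[(ii)] the first $3\ell$ steps and the last $\ell$ steps are forward;
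\item[(iii)] the walk turns backward only at points of $B$, and forward only at points of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A forward walk from $p$ to a translate of $p'$ has length divisible by $t$. Since $\ell/t$ is odd, we can choose such a walk of length between $7\ell$ and $9\ell$ in either of the two residue classes $0$ and $t$ modulo $2t$.

The differences $b-a\in(0,2\ell]$ with $a\in F$ and $b\in B$ have greatest common divisor $t$. Each such pair has a translate lying after the first $3\ell$ steps and before the last $\ell$ steps. On reaching $b$, the walk may go back to $a$ and return, any number of times, adding $2(b-a)$ each time. So every sufficiently large multiple of $t$ is a possible length, and we take the first one of the form $t2^N$ that is at least $7\ell$. There are only finitely many choices of $F$, $B$, $p$ and $p'$ modulo $\ell$, so this length is bounded in terms of $\ell$.
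\end{proof}

Put $\varepsilon=4\Lambda/r$ and $\kappa=4+12\ell\Lambda$.

\begin{lemma}\label{lem:short}
If $m=1$, then $|\F|=O(n^\theta+n^{1+\kappa/r})$.
\end{lemma}

\begin{proof}
Before applying Lemma~\ref{lem:decomp}, add the following data to the type of $W$. For each position $p$, record the integer part of $\log d(W,\{p\})/(\varepsilon\log n)$. For each $p$ and each sign, record whether
\[
 d(W,\{p,p\pm1\})\le n^{-3\varepsilon}d(W,\{p\}).
\]
The number of types is still bounded in terms of $\ell$ and $r$. If the displayed inequality holds for the members, call the step from $p$ to $p\pm1$ \emph{wide}. Call this step \emph{free} if $\{p\}$ does not bind $p\pm1$. Wide steps are free, as $n$ is large. Lemma~\ref{lem:decomp} gives
\begin{equation}\label{eq:trans}
 \Pr(X_{p\pm1}=z\mid X_p)\le
 \begin{cases}1/(\eta D)&\text{for a free step},\\ n^{-3\varepsilon}/\eta&\text{for a wide step}.\end{cases}
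\end{equation}
It also shows that any two nonzero values of $\Pr(X_p=z)$, for the same $p$, differ by a factor of at most $n^\varepsilon/\eta$.

\medskip\noindent\emph{Wide steps are frequent.}
Consider the bipartite graph formed by the $\{p,p+1\}$-parts. If $r$ is even, it is $C_r$-free. If $r$ is odd, it is $C_{r-\ell+2}$-free, because one edge of such a cycle could be replaced by the rest of a member containing it. By Theorem~\ref{thm:BS}, it has $O(n^{1+4/r})$ edges.

A step that is not wide offers at most $n^{3\varepsilon}$ choices for the next vertex. By \eqref{eq:unique}, a member is determined by any subpath of length $h$. So if $h-1$ consecutive steps in one direction are not wide, then choosing the preceding edge and then these steps gives $|\F|=O(n^{1+4/r+3h\varepsilon})=O(n^{1+\kappa/r})$. We may therefore assume that
\begin{equation}\label{eq:wide}
 \text{any $h-1$ consecutive steps in one direction include a wide step.}
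\end{equation}

Let $F$ and $B$ be the sets of integers from which the forward and the backward step, respectively, are free. Let $t$ be as in Lemma~\ref{lem:route}. Then $t\mid\ell$, and $t<\ell$ by \eqref{eq:wide}. After a shift, $F\cup B\subseteq t\Z$.

\medskip\noindent\emph{The case $t\nmid r$.}
Now $t>1$ and $\gcd(\ell,2t)=t\nmid r$. Write $\ell/t=2u-1$, so that $u=\lceil h/t\rceil$. Put $T_j=X_{[jt,(j+1)t]}$. Every position outside $t\Z$ binds both of its neighbors, so (B1) gives $H(T_j)\le\log n+O(1)$. Let $\alpha$ and $\beta$ be the averages over $j$ of $H(X_{jt})$ and $H(T_j)$, respectively.

Since $(u-1)t<h$, the member $X$ is determined by $T_j$ and $X_{(j+u)t}$. It is also determined by $T_j,\dots,T_{j+u-1}$, and consecutive ones among these share a vertex. Averaging over $j$ gives
\[
 H(X)\le\alpha+\beta,\qquad H(X)\le u\beta-(u-1)\alpha .
\]
Hence $uH(X)\le(2u-1)\beta$, and $|\F|=O(n^{(2u-1)/u})=O(n^\theta)$.

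\medskip\noindent\emph{The case $t\mid r$.}
We show that $G$ contains $C_r$. Take a walk $p_0,\dots,p_\lambda$ from Lemma~\ref{lem:route} whose first step is wide and whose last step is wide when reversed. Let $Y_0,\dots,Y_\lambda$ be the Markov chain in which $(Y_j,Y_{j+1})$ is distributed as $(X_{p_j},X_{p_{j+1}})$. The reversed sequence is a Markov chain of the same kind. Put $j_0=2\ell$, and let $W$ be a uniformly random member containing the edge $Y_{j_0}Y_{j_0+1}$, chosen independently of everything else given this edge.

Suppose that the steps from time $i$ to time $j$ all have the same direction, where $1\le j-i\le h-1$. By \eqref{eq:unique}, $Y_i$ and $Y_j$ determine $Y_{i+1}$. So for each vertex $z$, the probability $\Pr(Y_j=z\mid Y_0,\dots,Y_i)$ obeys the bound that \eqref{eq:trans} gives for the step leaving time $i$. For every $j\ge1$, we can choose such an $i$ for which this step is free: use \eqref{eq:wide}, or else the last turn or the start of the walk. The vertices $Y_i,\dots,Y_j$ lie in different layers. Consequently $Y_0\dots Y_\lambda$ fails to be a path with probability at most $\lambda^2/(\eta D)$.

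If $j\ge j_0+h$, then $i\ge j_0+1$, so the same bound holds when we also condition on $W$. Thus $\Pr(Y_j\in W)\le1/(\eta D)$. The reversed chain gives the same estimate for $j\le j_0-h+1$. For the remaining $j$, if $Y_j\in W$, then by \eqref{eq:unique} the whole path from $Y_j$ to the edge $Y_{j_0}Y_{j_0+1}$ lies on $W$.

As $D$ is large, it follows that for some $1\le q\le\ell-2$ the following event $\mathcal G$ has probability at least $1/(2\ell)$: the walk $Y_0\dots Y_\lambda$ is a path, and it meets $W$ in exactly one common subpath, of length $q$. On $\mathcal G$, the set $V(\omega)=\{Y_0,\dots,Y_\lambda\}\cup V(W)$ contains paths from $Y_0$ to $Y_\lambda$ of lengths $\lambda$ and $\lambda+w$. Here $w=\ell-2q$ is odd, and possibly negative.

We next verify the hypothesis of Lemma~\ref{lem:close} with $a=Y_0$ and $b=Y_\lambda$. For $1\le j\le\ell$, the time $i$ above can be chosen so that its step is wide. Hence $\Pr(Y_j=z\mid Y_0)\le n^{-3\varepsilon}/\eta$. Now let $U$ be one of the later $Y_{j'}$, or the vertex of $W$ at a given position. Take $j\in[1,\ell]$ such that $Y_j$ lies in the same layer as $U$. Then $U$ and $Y_j$ have a common distribution $\pi$, and $U$ is independent of $Y_0$ given $Y_j$. If $\pi_{\min}$ is the least nonzero value of $\pi$, then
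\[
 \Pr(U=z\mid Y_0)\le\frac{n^{-3\varepsilon}}{\eta}\sum_y\frac{\pi(y)}{\pi_{\min}}\Pr(U=z\mid Y_j=y)
 =\frac{n^{-3\varepsilon}\pi(z)}{\eta\,\pi_{\min}}\le\frac{n^{-2\varepsilon}}{\eta^2}.
\]
The last $\ell$ steps give the same estimates conditional on $Y_\lambda$. So we may take $\delta=O(n^{-2\varepsilon})$.

Since $w$ is odd and $\lambda/t$ is a power of $2$, the number $\gcd(2\lambda,w)$ divides $t$, and hence divides $r$. Write $r=2k\lambda+jw$ with $0\le j<2\lambda$. As $r$ is large, $k\ge r/(4\Lambda)=1/\varepsilon$ and $2k\ge j$. In particular $\delta=o(n^{-1/k})$, and Lemma~\ref{lem:close} provides $\omega_1,\dots,\omega_{2k}\in\mathcal G$. Use the path of length $\lambda+w$ in $j$ of them and the path of length $\lambda$ in the others. Together these paths form a copy of $C_r$, a contradiction.
\end{proof}

\section{Subdivisions and sharpness}

The graphs that we subdivide must contain many cycles of a prescribed length. The next lemma obtains them from admissibility; for even lengths, compare~\cite{SW}.

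\begin{lemma}\label{lem:host}
Let $k$ be admissible and let $L\ge2k+1$. There are $N$-vertex graphs of girth $2k+1$ with $O(N^{1+1/k})$ edges and $\Omega(N^{L/k})$ copies of $C_L$.
\end{lemma}

\begin{proof}
Take a graph witnessing admissibility. The edge bound is trivial for $k=1$ and follows from Theorem~\ref{thm:BS} otherwise.

For a vertex $v$, let $B_v$ be the graph induced by the vertices at distance exactly $k$ from $v$. By the girth condition, a $(2k+1)$-cycle through $v$ has its opposite edge in $B_v$ and is determined by that edge. So $\sum_ve(B_v)\ge cN^{2+1/k}$ for some $c>0$. At least half of this sum comes from vertices $v$ with $e(B_v)\ge cN^{1+1/k}/2$. Fix such a $v$, and pass to a subgraph of $B_v$ with at least half of its edges and minimum degree $\Omega(N^{1/k})$.

Label each vertex of $B_v$ by the neighbor of $v$ on its unique shortest path to $v$. Two vertices with the same label are neither adjacent nor have a common neighbor in $B_v$, again by the girth condition. A greedy choice therefore gives $\Omega\bigl(e(B_v)N^{(L-2k-1)/k}\bigr)$ paths of length $L-2k$ in $B_v$ whose ends have different labels. Each of them forms an $L$-cycle with the two shortest paths from its ends to $v$. Summing over $v$ gives $\Omega(N^{L/k})$ cycles, each counted at most $L$ times.
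\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Lemmas~\ref{lem:decomp}, \ref{lem:long} and~\ref{lem:short}. For this, note that if $m=1$ and $\theta>1$, then $\theta=2\ell/(\ell+t)\ge3/2$ for a proper divisor $t$ of $\ell$. So the term $n^{1+\kappa/r}$ is absorbed once $r\ge2\kappa$.

For the lower bound in (i), the case $\theta=m$ is \eqref{eq:lower}. Suppose that $\theta=L/u>m$, where $L=\ell/t$, $u=\lceil h/t\rceil$ and $\gcd(\ell,2t)\nmid r$, and that $k=u-1$ is admissible. If $m\ge2$, then $L>2u$, and if $m=1$, then $L=2u-1$. In both cases $L\ge2k+1$.

Take the graph from Lemma~\ref{lem:host}. Color its vertices at random with $\Z_L$, and keep only the edges joining consecutive colors. For some coloring, $\Omega(N^{L/k})$ copies of $C_L$ survive. In the resulting graph, even cycles have length at least $2u$. Odd cycles occur only if $L$ is odd, and then have length at least $L$.

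Now replace every edge by a path of length $t$. The new graph has girth at least $\min\{2ut,\ell\}\ge g$. All its cycle lengths are multiples of $t$, and of $2t$ if $L$ is even. They are thus multiples of $\gcd(\ell,2t)$, so the graph is $C_r$-free. It has $O(N^{u/k})$ vertices and $\Omega(N^{L/k})$ copies of $C_\ell$. This proves $\ex_{g,r}(n,C_\ell)=\Omega(n^{L/u})$.

For the lower bound in (ii), we use the standard construction from hypergraphs of large girth. Choose each $\ell$-subset of an $n$-set independently with probability $n^{1+1/r-\ell}$. The expected number of edges is $\Theta(n^{1+1/r})$, and the expected number of Berge cycles of length $j$ is $O(n^{j/r})$ for $2\le j\le r$. Deleting an edge from each such cycle leaves, for some outcome, $\Omega(n^{1+1/r})$ edges. Place one $\ell$-cycle on each remaining edge. Every other cycle of the resulting graph is longer than $r$, which gives the required bound.
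\end{proof}

\section*{Declaration on the use of AI}

This paper, including its proofs, was written by an AI system. It has not been refereed or formally verified.

\end{document}
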